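\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mh}{\mathrm{MHM}}
\newcommand{\mt}{\mathrm{MHT}_{y*}}
\newcommand{\co}{\mathrm{Coh}}
\newcommand{\Tor}{\mathcal{T}or}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Hirzebruch classes of global quotients]{Hirzebruch classes of global quotients:\\ a direct proof of the averaging formula}
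\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cappell, Maxim, Sch\"urmann and Shaneson showed that the homology Hirzebruch class of the quotient of a singular quasi-projective variety by a finite group is an average of Atiyah-Singer classes on the fixed-point sets. Their proof rests on the Lefschetz-Riemann-Roch theorem for singular varieties and on a theory of weak equivariant derived categories. In this note we prove their formula, with arbitrary mixed Hodge module coefficients, without either tool. The fixed-point argument is reduced to multiplying a coherent sheaf by two homogeneous coordinates with different eigenvalues. The characteristic class theory that we quote is entirely non-equivariant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Characteristic classes of an orbit space can often be computed from the fixed-point sets of the action. For manifolds, formulae of this kind go back to the fixed-point theorems of Atiyah and Singer \cite{AS}, from which Zagier \cite{Za} obtained the $L$-class of a quotient by a finite group. For singular varieties, the Todd class of such a quotient was computed by Baum-Fulton-Quart \cite{BFQ} and Moonen \cite{M}.

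The homology Hirzebruch classes $T_{y*}$ of Brasselet-Sch\"urmann-Yokura \cite{BSY}, and their intersection cohomology versions $IT_{y*}$, were treated by Cappell, Maxim, Sch\"urmann and Shaneson \cite{CMSS}. To each element $g$ of the group they attached {\em Atiyah-Singer classes} in the Borel-Moore homology of the fixed-point set $X^g$ (the definitions are recalled in \S\ref{ASdef}). Our aim is to give a simpler proof of their main result, \cite{CMSS}[Thm.1.1].

Throughout, $X$ is a complex quasi-projective variety with an algebraic action of a finite group $G$. We write $\pi:X\to X':=X/G$ for the quotient map and $\pi^g$ for its restriction to $X^g$. We also set $H_*(-):=H^{BM}_{ev}(-;\C)$ and $R:=\C[y^{\pm1},(1+y)^{-1}]$.

\begin{theorem}\label{main}
In $H_*(X/G)\otimes R$ one has
\begin{equation}\label{T}
T_{y*}(X/G)=\frac{1}{|G|}\sum_{g\in G}\pi^g_*T_{y*}(X;g).
\end{equation}
If $X$ has pure dimension, then also
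\begin{equation}\label{IT}
IT_{y*}(X/G)=\frac{1}{|G|}\sum_{g\in G}\pi^g_*IT_{y*}(X;g).
\end{equation}
\end{theorem}

These classes are values of transformations $\mt$ and $\mt(g)$ defined on (equivariant) mixed Hodge modules. We also prove the version with arbitrary coefficients, \cite{CMSS}[Thm.1.3]:

\begin{theorem}\label{general}
For every $\MC\in\mh^G(X)$, the family $\big(\mt(g)([\MC])\big)_{g\in G}$ is a $G$-invariant element of $\bigoplus_g H_*(X^g)\otimes R$, and
\begin{equation}\label{MHT}
\mt\big([(\pi_*\MC)^G]\big)=\frac{1}{|G|}\sum_{g\in G}\pi^g_*\mt(g)([\MC]).
\end{equation}
By additivity, the same holds for every class in $K_0(\mh^G(X))$.
\end{theorem}

The proof in \cite{CMSS} has three steps: an averaging formula for coherent sheaves, its transfer to Hodge modules, and the computation of $(\pi_*\MC)^G$ for constant and intersection cohomology coefficients. The later works that we know of quote or adapt this proof, e.g., see \cite{Al,CMSSY,DW}. We keep the three steps, and remove the main tool from each.

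\begin{enumerate}
\item[(i)] In \cite{CMSS} the coherent formula is quoted as a consequence of the Lefschetz-Riemann-Roch theorem. That theorem is proved in \cite{BFQ} by deformation to the normal cone when $X^g$ is projective, and in \cite{M} without this restriction. We derive the formula from the definitions, by an induction on the number of homogeneous coordinates that do not annihilate a sheaf (Lemma \ref{key}).
\item[(ii)] In \cite{CMSS} invariants are taken in derived categories. This uses the splitting theorems for idempotents of \cite{BS,LC}, and an appendix on the Grothendieck groups of weak equivariant derived categories, which need not be triangulated. We pass to cohomology objects first, and take invariants only in abelian categories.
\item[(iii)] For intersection cohomology, \cite{CMSS} works with equivariant versions of $j_!$ and $j_*$. We use only that $(\pi_*\MC)^G$ is a direct summand of $\pi_*\MC$, and so inherits its support conditions.
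\end{enumerate}

What we do quote is listed in \S\ref{prelim}. It consists of basic non-equivariant properties of the Todd class transformation \cite{BFM} and of mixed Hodge modules \cite{Sa2}. Both theories are needed already to define the left-hand side of (\ref{MHT}).\\

The closest precedent for (i) is the work of Quart \cite{Q}, in the setting of \cite{BFQ}. He observed that Lefschetz-Riemann-Roch follows from a computation for sheaves on $X^g$, once these are known to generate the localized equivariant Grothendieck group. We use his reduction. The statement of Lemma \ref{key} is a form of the surjectivity half of the localization theorem, due to Segal \cite{Se} in topology and to Quart and Thomason \cite{Q,Th} in the singular algebraic context, and semi-invariant sections are a familiar device in that subject. The point here is that this half has a one-paragraph proof, with no assumption on $X^g$ and no localization sequence or computation of a Grothendieck group.

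We end the introduction with the smallest example, which already shows the mechanism.

\begin{example}\rm
Let $g$ act on the coordinates $x_0,x_1$ of $\PP^1$ with eigenvalues $1$ and $\zeta\neq1$. Let $\delta$ be an additive invariant of equivariant coherent sheaves which, like a trace, is multiplied by $\zeta$ when the action of $g$ on the sheaf is. Multiplication by $x_0$ and by $x_1$ gives two expressions for $\delta(\OO(1))$:
$$\delta(\OO)+\zeta\,\delta(\OO_\infty)=\delta(\OO(1))=\zeta\,\delta(\OO)+\delta(\OO_0).$$
Solving for $\delta(\OO)$ gives the fixed-point formula
$$\delta(\OO)=\frac{\delta(\OO_0)}{1-\zeta}+\frac{\delta(\OO_\infty)}{1-\zeta^{-1}}.$$
\end{example}

\section{Preliminaries}\label{prelim}

\subsection{Equivariant objects and invariants}
The quotient $X'$ is quasi-projective, the map $\pi$ is finite, and its fibers are the $G$-orbits. By $X^g$ we mean the fixed-point scheme; its nilpotents do not affect homology.

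A $G$-equivariant coherent sheaf or mixed Hodge module on $X$ is an object $A$ with isomorphisms $\psi_g:A\to g_*A$ satisfying $\psi_{gh}=g_*(\psi_h)\circ\psi_g$. These objects form abelian categories $\co^G(X)$ and $\mh^G(X)$. Over a space with trivial action, $g\mapsto\psi_g^{-1}$ is an ordinary action of $G$ on $A$. (Letting $g$ act by $\psi_g$ instead would interchange $g$ and $g^{-1}$, and change none of our sums over $G$.)

Let $G$ act on an object $A$ of a $\Q$-linear abelian category. Then $A^G$ is the direct summand of $A$ defined by the idempotent $e=\frac1{|G|}\sum_g g$. An additive functor $\Phi$ to another such category preserves this splitting and takes $e$ to $e$. Hence
\begin{equation}\label{inv}
\Phi(A^G)\simeq\Phi(A)^G.
\end{equation}

\subsection{The Todd class transformation}
For a quasi-projective scheme $S$, there is a homomorphism $td_*:K_0(\co(S))\to H_*(S)$ which commutes with proper push-down and satisfies $td_*(W\otimes\EC)=ch(W)\cap td_*(\EC)$ for vector bundles $W$; see \cite{BFM} or \cite{F}[Thm.18.3, Sect.19.1].

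Let $g$ be an $\OO_S$-linear automorphism of finite order of a coherent sheaf $\EC$. Then $\EC$ is the direct sum of its eigensheaves $\EC_\zeta$, and similarly for a vector bundle $W$. Put
$$\tau_g(\EC):=\sum_\zeta\zeta\cdot td_*(\EC_\zeta),\qquad ch(W)(g):=\sum_\zeta\zeta\cdot ch(W_\zeta).$$
Then $\tau_g$ is additive in equivariant short exact sequences. Applying the two properties of $td_*$ to each eigensheaf gives, for a finite morphism $f$,
\begin{equation}\label{tau}
f_*\tau_g(\EC)=\tau_g(f_*\EC),\qquad \tau_g(W\otimes\EC)=ch(W)(g)\cap\tau_g(\EC).
\end{equation}

\subsection{Background on mixed Hodge modules}\label{MHM}
We use the following standard facts, none of which involves a group.

\begin{itemize}
\item[(H1)] The functor $rat$ from $\mh(X)$ to rational perverse sheaves is exact and faithful, so it reflects isomorphisms. On derived categories it commutes with $f_*$, $f^*$, $f^!$ and their adjunction morphisms, and it takes $H^k$ to the perverse cohomology ${}^p\HC^k$ (\cite{Sa2}[Thm.0.1, Sect.4]). For finite $f$, the functor $f_*$ is $t$-exact, as this is so for perverse sheaves (\cite{BBD}[Cor.2.2.6]).

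\item[(H2)] Let $j:U\to X$ be an open inclusion, with closed complement $i$. A module $\MC\in\mh(X)$ is the intermediate extension $j_{!*}(\MC|_U)$ if and only if
\begin{equation}\label{supp}
H^ki^*\MC=0\ \text{ for }k\geq0,\qquad H^ki^!\MC=0\ \text{ for }k\leq0.
\end{equation}
Proper push-down satisfies base change with respect to $i^*$ and $i^!$. See \cite{BBD}[Cor.1.4.24] and \cite{Sa2}[Sect.4.4].

\item[(H3)] The graded de Rham complex gives additive functors
$$\Phi^{k,p}:=\HC^k{\rm gr}^F_{-p}DR:\mh(X)\to\co(X),$$
almost all of which vanish on any given module. The functor ${\rm gr}^F_{-p}DR$ commutes canonically with proper push-down (\cite{Sa1}[2.3.7], \cite{Sa3}[Sect.1]). Thus, for $\Phi=\Phi^{k,p}$ and finite $f$, there are natural isomorphisms $c_f:\Phi f_*\to f_*\Phi$, compatible with composition.
\end{itemize}

By (H3), each $\Phi=\Phi^{k,p}$ takes an equivariant module $\MC$ to an equivariant sheaf, with structure maps $c_g\circ\Phi(\psi_g)$.

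\section{Equivariant Todd classes}

In this section we fix $g\in G$, and let $C$ be the cyclic group that it generates. We regard $\co^C(X^g)$ as a subcategory of $\co^C(X)$.

\subsection{Construction}\label{constr}
The variety $X$ has a locally closed equivariant embedding in a projective space $\PP^r$ on which $C$ acts linearly. Indeed, if $X\subset\PP^s$ and $m=|C|$, compose $x\mapsto(x,gx,\dots,g^{m-1}x)$ with the Segre embedding, and let $g$ permute the tensor factors cyclically. In particular, $X$ is a closed invariant subvariety of a smooth quasi-projective $C$-variety $Z$, e.g., of $\PP^r\setminus(\overline X\setminus X)$.

For any such $Z$, the fixed locus $Z^g$ is smooth and $X^g=X\cap Z^g$. Let $N^*$ be the restriction to $X^g$ of the conormal bundle of $Z^g$ in $Z$. Since $1$ is not an eigenvalue of $g$ on $N^*$, the class
$$\lambda:=\sum_k(-1)^k ch(\Lambda^kN^*)(g)\in H^{ev}(X^g;\C)$$
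has nowhere vanishing degree-zero part $\det(1-g\,|\,N^*)$, so it is invertible. The transformation of \cite{BFQ}, in its homological form, is given on $\FC\in\co^C(X)$ by
\begin{equation}\label{tdg}
td_*(g)(\FC):=\lambda^{-1}\cap\sum_k(-1)^k\,\tau_g\big(\Tor_k^{\OO_Z}(\FC,\OO_{Z^g})\big)\in H_*(X^g).
\end{equation}
The $\Tor$ sheaves are coherent on $X^g$, vanish for $k>\dim Z$, and carry an action of $g$ by functoriality. We take only this definition from \cite{BFQ}. Its independence of $Z$ is proved below.

\subsection{Properties}

\begin{defn}
A \underline{$g$-trace} on $X$ is a function $\delta$ from $\co^C(X)$ to a complex vector space which is additive in short exact sequences and satisfies
$$\delta(\FC\otimes\chi)=\chi(g)\cdot\delta(\FC)$$
for every one-dimensional representation $\chi$ of $C$.
\end{defn}

The following lemma is the only fixed-point argument of this note.

\begin{lemma}\label{key}
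Two $g$-traces on $X$ which agree on $\co^C(X^g)$ are equal.
\end{lemma}

\begin{proof}
Let $\delta$ be their difference. Embed $X$ in $\PP^r$ as in \S\ref{constr}, and choose homogeneous coordinates $x_0,\dots,x_r$ on which $C$ acts by characters $\chi_0,\dots,\chi_r$. For $\FC\in\co^C(X)$, multiplication by $x_j$ is an equivariant morphism
$$x_j:\FC\otimes\chi_j\longrightarrow\FC(1).$$
Let $J$ be the set of indices $j$ for which it is non-zero. We show that $\delta(\FC)=0$ by induction on $|J|$.

Suppose first that the numbers $\chi_j(g)$, $j\in J$, are all equal (this includes the case $J=\emptyset$). Then $g$ acts trivially on the linear subspace $\{x_j=0\text{ for }j\notin J\}$, whose ideal annihilates $\FC$. So $\FC\in\co^C(X^g)$ and $\delta(\FC)=0$.

Otherwise, let $j\in J$. The kernel and cokernel of $x_j$ are annihilated by $x_j$, and by every coordinate that annihilates $\FC$. By induction $\delta$ vanishes on both, whence
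$$\chi_j(g)\cdot\delta(\FC)=\delta(\FC(1))\qquad\text{for all }j\in J.$$
The right-hand side does not depend on $j$, while $\chi_j(g)$ takes two different values. Hence $\delta(\FC)=0$.
\end{proof}

\begin{prop}\label{trace}
The transformation $td_*(g)$ is the unique $g$-trace which equals $\tau_g$ on $\co^C(X^g)$. In particular, it does not depend on $Z$. Moreover, for all $\FC\in\co^C(X)$,
\begin{equation}\label{push}
\pi^g_*td_*(g)(\FC)=\tau_g(\pi_*\FC).
\end{equation}
\end{prop}

\begin{proof}
The expression (\ref{tdg}) is additive by the long exact $\Tor$ sequence. Twisting $\FC$ by $\chi$ multiplies all eigenvalues on the $\Tor$ sheaves by $\chi(g)$. So $td_*(g)$ is a $g$-trace.

For $\EC\in\co^C(X^g)$, the natural (hence equivariant) map
$$\Lambda^kN^*\otimes\EC=\Tor_k^{\OO_Z}(\OO_{Z^g},\OO_{Z^g})\otimes\EC\longrightarrow\Tor_k^{\OO_Z}(\EC,\OO_{Z^g})$$
is an isomorphism, because the differentials of a local Koszul resolution of $\OO_{Z^g}$ vanish after tensoring with $\EC$. By (\ref{tau}), the sum in (\ref{tdg}) is then $\lambda\cap\tau_g(\EC)$, so $td_*(g)(\EC)=\tau_g(\EC)$. Uniqueness follows from Lemma \ref{key}.

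Since $\pi_*$ is exact, both sides of (\ref{push}) are $g$-traces. On $\EC\in\co^C(X^g)$ they take the values $\pi^g_*\tau_g(\EC)$ and $\tau_g(\pi^g_*\EC)$, which agree by (\ref{tau}). So Lemma \ref{key} applies again.
\end{proof}

\begin{cor}\label{coh}
For $\FC\in\co^G(X)$,
$$td_*\big((\pi_*\FC)^G\big)=\frac1{|G|}\sum_{g\in G}\pi^g_*td_*(g)(\FC).$$
\end{cor}

\begin{proof}
Take the isotypic decomposition $\pi_*\FC=\bigoplus_VV\otimes\EC_V$, where $V$ runs over the irreducible complex representations of $G$ and $\EC_V=(V^*\otimes\pi_*\FC)^G$. By (\ref{push}),
$$\pi^g_*td_*(g)(\FC)=\sum_V{\rm trace}(g\,|\,V)\cdot td_*(\EC_V).$$
The average of ${\rm trace}(g\,|\,V)$ over $G$ is $1$ if $V$ is trivial, and $0$ otherwise.
\end{proof}

\begin{remark}\rm
In \cite{CMSS}[Sect.2.4] the transformation $td_*(g)$ is described by a list of properties rather than by a formula. These properties imply that it is a $g$-trace which equals $\tau_g$ on the fixed locus. So Proposition \ref{trace} also confirms that (\ref{tdg}) is the transformation used there, whether or not $X^g$ is projective.
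\end{remark}

\section{Atiyah-Singer classes and global quotients}

\subsection{Construction}\label{ASdef}
We recall the definitions of \cite{CMSS}[Sect.3.1, 4.1]. Let $\Psi$ be multiplication by $(1+y)^{-d}$ on $H^{BM}_{2d}(-)\otimes R$; it commutes with proper push-down. For $\MC\in\mh^G(X)$, one sets
\begin{equation}\label{defMHT}
\mt(g)([\MC]):=\Psi\sum_{k,p}(-1)^k(-y)^p\cdot td_*(g)(\Phi^{k,p}\MC)\in H_*(X^g)\otimes R.
\end{equation}
This is additive in $\MC$, by the long exact cohomology sequence of ${\rm gr}^F_{-p}DR$. The transformation $\mt$ of \cite{BSY} is given by the same formula with $td_*$ in place of $td_*(g)$.

The class of an (equivariant) complex of mixed Hodge modules is the alternating sum of the classes of its cohomology modules. For $\NC\in D^b\mh(X')$, the complex $\pi^*\NC$ is equivariant, because $\pi\circ g=\pi$. This applies to $\Q^H_X=\pi^*\Q^H_{X'}$, and
$$T_{y*}(X;g):=\sum_k(-1)^k\mt(g)([H^k\Q^H_X]).$$
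If $X$ has pure dimension $n$, then $IC^H_X=j_{!*}(\Q^H_U[n])$ for any smooth dense invariant open subset $j:U\to X$. It is equivariant by functoriality, and
$$IT_{y*}(X;g):=(-1)^n\mt(g)([IC^H_X]).$$
The classes $T_{y*}(X')$ and $IT_{y*}(X')$ are defined in the same way from $\mt$.

\subsection{The averaging formula with arbitrary coefficients}

\begin{proof}[Proof of Thm.\ref{general}]
Let $\Phi=\Phi^{k,p}$. The isomorphism $c_\pi:\Phi\pi_*\MC\to\pi_*\Phi\MC$ is $G$-equivariant. Indeed, its naturality, the compatibility with composition and the identity $\pi\circ g=\pi$ give
$$\pi_*\big(c_g\circ\Phi(\psi_g)\big)\circ c_\pi=c_{\pi\circ g}\circ\Phi(\pi_*\psi_g)=c_\pi\circ\Phi(\pi_*\psi_g).$$
Therefore
\begin{eqnarray*}
td_*\big(\Phi((\pi_*\MC)^G)\big)
&\overset{(\ref{inv})}{=}& td_*\big((\Phi\pi_*\MC)^G\big)\\
&=& td_*\big((\pi_*\Phi\MC)^G\big)\\
&\overset{{\rm Cor.}\ref{coh}}{=}& \frac1{|G|}\sum_{g\in G}\pi^g_*td_*(g)(\Phi\MC).
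\end{eqnarray*}
Multiplying by $(-1)^k(-y)^p$, summing over $k$ and $p$, and applying $\Psi$ gives (\ref{MHT}).

For the invariance statement, let $h\in G$ and $\FC=\Phi\MC$. Then $h$ is an automorphism of the pair $(X,\FC)$ which carries the action of $g$ to that of $hgh^{-1}$. Since (\ref{tdg}) does not depend on the embedding, it follows that $h_*td_*(g)(\FC)=td_*(hgh^{-1})(\FC)$. Now substitute in (\ref{defMHT}).
\end{proof}

\subsection{Constant and intersection cohomology coefficients}
It remains to identify $(\pi_*\MC)^G$ in two cases (compare \cite{CMSS}[Lem.5.3, 5.6]). The stalk computation in (a) is classical, see \cite{G}[Ch.V], and the reduction to it by means of $rat$ is as in \cite{CMSS}.

\begin{lemma}\label{coeff}
\begin{enumerate}
\item[(a)] For $\NC\in D^b\mh(X')$ and all $k$, one has
$$(\pi_*H^k\pi^*\NC)^G\simeq H^k\NC.$$
\item[(b)] Let $j:U\to X$ be an invariant open subset, and $j':U/G\to X'$ the induced open inclusion. For $\NC\in\mh^G(U)$, one has
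$$(\pi_*j_{!*}\NC)^G\simeq j'_{!*}\big((\pi_*\NC)^G\big).$$
\end{enumerate}
Here and below, restrictions of $\pi$ are again denoted by $\pi$.
\end{lemma}

\begin{proof}
(a) Since $\pi_*$ is $t$-exact, adjunction followed by the projector $e$ gives a morphism
$$u:H^k\NC\longrightarrow(H^k\pi_*\pi^*\NC)^G=(\pi_*H^k\pi^*\NC)^G.$$
By (H1), it suffices to show that $rat(u)$ is an isomorphism. For a sheaf $K$ of $\Q$-vector spaces on $X'$, the stalk of $\pi_*\pi^*K$ at $z$ consists of the functions $\pi^{-1}(z)\to K_z$. The fiber is a single orbit, so the invariant functions are the constant ones. Thus adjunction identifies $K$ with $(\pi_*\pi^*K)^G$. As $\pi_*$ and $\pi^*$ are exact on sheaves, the same holds term by term for a bounded complex $K$ representing $rat(\NC)$. The additive functor ${}^p\HC^k$ preserves this direct summand, as in (\ref{inv}). So $rat(u)$ is an isomorphism.

(b) Let $i$ and $i'$ be the closed complements of $j$ and $j'$. By base change, $i'^*\pi_*\simeq\pi_*i^*$ and $i'^!\pi_*\simeq\pi_*i^!$. Since $\pi_*$ is $t$-exact, the conditions (\ref{supp}) pass from $j_{!*}\NC$ to $\pi_*j_{!*}\NC$, and then to its direct summand $(\pi_*j_{!*}\NC)^G$. By (H2), this summand is the intermediate extension of its restriction to $U/G$, which is $(\pi_*\NC)^G$.
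\end{proof}

\begin{proof}[Proof of Thm.\ref{main}]
By Lemma \ref{coeff}(a), $(\pi_*H^k\Q^H_X)^G\simeq H^k\Q^H_{X'}$. So (\ref{T}) is the alternating sum over $k$ of the identities (\ref{MHT}) for $\MC=H^k\Q^H_X$.

Now let $X$, and hence $X'$, have pure dimension $n$. Put $U':=X'\setminus(X'_{\rm sing}\cup\pi(X_{\rm sing}))$ and $U:=\pi^{-1}(U')$. Both are smooth, and both are dense because $\pi$ is finite. Part (a) of the lemma, applied to $U$ with $k=n$, gives $(\pi_*\Q^H_U[n])^G\simeq\Q^H_{U'}[n]$. Part (b) then gives $(\pi_*IC^H_X)^G\simeq IC^H_{X'}$. So (\ref{IT}) is $(-1)^n$ times (\ref{MHT}) for $\MC=IC^H_X$.
\end{proof}

The twisted formulae of \cite{CMSS}[Cor.5.5, 5.7] follow in the same way, by inserting Lemma \ref{coeff} into (\ref{MHT}).

\begin{cor}
For $\NC\in D^b\mh(X/G)$,
$$\mt([\NC])=\frac1{|G|}\sum_{g\in G}\pi^g_*\mt(g)([\pi^*\NC]).$$
For an invariant open subset $j:U\to X$ and $\NC\in\mh^G(U)$,
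$$\mt\big([j'_{!*}((\pi_*\NC)^G)]\big)=\frac1{|G|}\sum_{g\in G}\pi^g_*\mt(g)([j_{!*}\NC]).$$
\end{cor}

In particular, suppose that $U$ is dense and that $U\to U/G$ is an unramified covering of $n$-dimensional manifolds. Let $\NC=\LL^H[n]$ be the module attached to an equivariant variation $\LL$ of mixed Hodge structures on $U$ which is graded polarizable and admissible, with quasi-unipotent monodromy at infinity. Then the second formula, multiplied by $(-1)^n$, reads
$$IT_{y*}\big(X/G,(\pi_*\LL)^G\big)=\frac1{|G|}\sum_{g\in G}\pi^g_*IT_{y*}(X,\LL;g).$$

\end{document}
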